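\documentclass[a4paper,11pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Fundamental groups and stable limits of Rito's surfaces\\ with $p_g=q=2$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}
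\maketitle

\begin{abstract}
By work of Penegini and Pignatelli, Rito's surfaces with $p_g=q=2$ and $K^2=7$ fill three open subsets of the Gieseker moduli space. We prove that each of them is characterized by its fundamental group: a minimal surface with that group has $K^2\geq 7$, with equality exactly when it lies in the subset. The three subsets are thus connected components. We show that they are smooth rational affine surfaces, and give their equations. Finally we determine the normalizations of their closures in the moduli space of stable surfaces, and prove that these closures are not connected components.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification}: 14J29, 14J10, 14F35}
\footnotetext{\textit{Keywords}: Surface of general type, fundamental group, stable surface}}

\section{Introduction}

The minimal surfaces of general type with $p_g=q=2$ and $K^2=5$ or $6$ have been classified by Du, Jiang and Zhang \cite{DJZ}. For $K^2=7$ two constructions are known. One has Albanese map of degree $3$ and is studied in \cite{PiPol}. The other, with Albanese map of degree $2$, is due to Rito \cite{Rito}.

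Penegini and Pignatelli \cite[Theorem 1.1]{PP} proved that Rito's surfaces form three disjoint open subsets $\mM_1,\mM_2,\mM_4$ of the Gieseker moduli space $\mM^{\rm can}_{2,2,7}$, each irreducible and generically smooth of dimension $2$. In \cite{PP2} they computed the automorphism groups. Here we describe these subsets in three ways: by their topology, as varieties, and inside the projective moduli space $\overline{\mM}$ of stable surfaces with $K^2=7$ and $\chi=1$ (see \cite{Ko}).

Let $\overline{\mN}$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(\mu,\nu)$, at $(\infty,\infty)$, and set
\[
F_1=\nu+1,\qquad F_2=\mu(\nu+1),\qquad F_4=\mu(\mu-1).
\]

\begin{thm}\label{main}
Let $j\in\{1,2,4\}$ and let $\Gamma_j$ be the fundamental group of a surface in $\mM_j$.
\begin{enumerate}
\item The groups $\Gamma_1,\Gamma_2,\Gamma_4$ are pairwise non-isomorphic. Every minimal surface $S$ with $\pi_1(S)\cong\Gamma_j$ has $K_S^2\geq 7$, and equality holds if and only if $S$ belongs to $\mM_j$.
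\item $\mM_j$ is a connected component of $\mM^{\rm can}_{2,2,7}$, and the Kuranishi space of each of its members is smooth. It is isomorphic to the smooth rational affine surface
\[
\{(\mu,\nu,\kappa)\in\CC^3 \mid \kappa^2=F_j(\mu,\nu),\ \mu\neq1,\ \nu\neq\pm1\}.
\]
\item Let $\overline{\mM}_j$ be the closure of $\mM_j$ in $\overline{\mM}$. Its normalization is the normal double cover of $\overline{\mN}$ given by $\sqrt{F_j}$. All the surfaces in $\overline{\mM}_j\setminus\mM_j$ are non-normal.
\item $\overline{\mM}_j$ is not a connected component of $\overline{\mM}$: it meets another irreducible component along the curve $\nu=\infty$.
\end{enumerate}
\end{thm}

In part 1 nothing is assumed about $p_g$, the homotopy type or the degree of the Albanese map. We do not decide whether $\mM^{\rm can}_{2,2,7}$ has components other than the known ones, nor whether $\overline{\mM}_j$ is normal.

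Everything rests on a new model: Rito's surfaces are free quotients of ample divisors in products of three curves. They are therefore \emph{Inoue type varieties} in the sense of Bauer and Catanese \cite{BC}, who used a similar model to characterize Inoue's surfaces with $p_g=0$ by their homotopy type. The homotopy type determines the class of the divisor. The fundamental group does not, and we argue differently: we show that the natural map to the threefold is unramified, and then apply a connectedness argument modelled on those of Fulton--Hansen and Debarre \cite{De}. Du and Ling \cite{DL} go through the same two stages for surfaces in abelian threefolds. Their Proposition 4.3 implies our inequality $K^2\geq7$ when a suitable \'etale cover has birational Albanese map; we do not use it. For part 3 we degenerate a configuration of curves on the toric del Pezzo surface of degree $6$, as Alexeev and Pardini \cite{AP} did for Burniat surfaces.

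\medskip

Section \ref{sec_constr} contains the new model and the computation of the groups $\Gamma_j$. Part 1 of the theorem is completed in Section \ref{sec_pi}, and part 2 is proved in Section \ref{sec_moduli}. Section \ref{sec_stable} deals with parts 3 and 4.

\medskip

\textbf{Notation and conventions.} The ground field is $\CC$, and minimal surfaces are smooth and projective. A surface belongs to $\mM_j$ if its canonical model does. Among Rito's surfaces we include those whose branch curve acquires extra nodes. The upper half plane is $\HH$, and $D_4$ is the dihedral group of order $8$.

\section{The construction}\label{sec_constr}

For $\lambda,\nu\in\CC\setminus\{\pm1\}$ consider the smooth projective curves, of genera $1,1,3$,
\[
E_\lambda\colon x^2=u^4-2\lambda u^2+1,\qquad E\colon y^2=v^4+1,\qquad C_\nu\colon z^2=w^8-2\nu w^4+1 .
\]
The involutions $\tau(u,x)=(-u,-x)$ and $\sigma(u,x)=(1/u,-x/u^2)$ have no fixed points, and generate the group of translations of $E_\lambda$ by $2$-torsion points. We use the same letters on $E$, which also has the automorphism $r(v,y)=(iv,y)$. On $C_\nu$ the maps
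\[
h(w,z)=(iw,-z),\qquad s(w,z)=(1/w,-z/w^4)
\]
generate a group $D_4$, in which $h^2$ is the only nontrivial element with fixed points. So $T_2=C_\nu/D_4$ has genus $1$, and $C_\nu\to T_2$ has a single branch point, of order $2$.

Let $Z=\{uv=w\}\subset(\PP^1)^3$ be the toric del Pezzo surface of degree $6$, and let
\[
X=\{uv=w\}\subset E_\lambda\times E\times C_\nu
\]
be its preimage. This is an ample divisor with $K_X$ ample. It is a $(\ZZ/2)^3$-cover of $Z$, singular only over the points common to three branch curves, where it has nodes. It is invariant under the group $G$ generated by
\[
g_1=(\tau,\tau,1),\qquad g_2=(1,r,h),\qquad g_3=(\sigma,\sigma,s).
\]
The element $\iota=(g_3g_2)^2=(1,r^2\tau,1)$ just changes the sign of $y$. It generates the kernel of the action of $G$ on $E_\lambda\times C_\nu$, so $|G|=32$. Since $X/\iota$ is birational to $E_\lambda\times C_\nu$, the quotient $X/G$ is birational to the abelian surface
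\[
A=(T_1'\times T_2')/(\sigma,s),\qquad T_1'=E_\lambda/\tau,\quad T_2'=C_\nu/h .
\]
We put $T_1=T_1'/\sigma$, and use the functions $U=u^2$ on $T_1'$ and $P=w^4$ on $T_2'$.

The covers $E_\lambda\to T_1$ and $C_\nu/h^2\to T_2$ are multiplication by $2$. Choose bases $e_1,e_1'$ of $H_1(T_1,\ZZ)$ and $e_2,e_2'$ of $H_1(T_2,\ZZ)$ acting on these covers as $\sigma,\tau$ and as $s,h$ respectively. Then
\[
\Lambda:=\pi_1(A)=\langle 2e_1,\,e_1',\,e_1+e_2,\,e_2'\rangle\ \supset\ \Lambda_1:=\pi_1(T_1')=\langle2e_1,e_1'\rangle .
\]

Let $\widetilde G$ be the group of all lifts of elements of $G$ to the universal cover $\CC\times\CC\times\HH$. Let $\Pi$ and $\Pi_0$ be its images in $\Aut(\CC\times\HH)$ and $\Aut(\HH)$. Thus $\Pi_0=\Pi/\Lambda_1$ is a Fuchsian group of signature $(1;2)$, and $\Lambda$ is the quotient of $\Pi$ by the subgroup generated by the torsion elements. The linear part of the action on the second factor is a character $\rho$ of $\widetilde G$ of order $4$. Its square factors through $\Lambda$, with value $-1$ on $e_2'$ and $1$ on the other three generators.

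\begin{defin}
Let $\eta$ be one of the $16$ characters of $\Lambda$ with $\eta^2=\rho^2$. We set
\[
\Gamma_\eta=\{\gamma\in\widetilde G\mid\rho(\gamma)=\eta(\gamma)\},\qquad Y_\eta=(\CC\times\CC\times\HH)/\Gamma_\eta,\qquad S_\eta=\{uv=w\}\subset Y_\eta .
\]
\end{defin}

\begin{prop}\label{prop_model}
The group $\Gamma_\eta$ acts freely and $\pi_1(S_\eta)=\Gamma_\eta$. The surfaces $S_\eta$ are exactly the canonical models of Rito's surfaces.
\end{prop}

\begin{proof}
An element of $\widetilde G$ with a fixed point has finite order, so $\eta$ is trivial on it. If it lies in $\Gamma_\eta$, it is then a translation of $\CC\times\CC$, hence the identity there. So it fixes $u,v$ and $w=uv$. Therefore it lies in $\pi_1(C_\nu)$, and is trivial. The Lefschetz theorem now gives $\pi_1(S_\eta)=\pi_1(Y_\eta)=\Gamma_\eta$.

The curves of $X$ that have nontrivial inertia in $G$ and are not contracted in $A$ are the following: $\{y=0\}$, fixed by $\iota$, and $\{v=w=0\}$, $\{v=w=\infty\}$, fixed by $g_2^2$. Both elements have $\rho=-1$. As $\Gamma_\eta$ has index $2$ in $\widetilde G$, the surface $S_\eta$ is birational to a double cover of $A$ branched on the reduced curve
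\begin{equation}\label{eq_branch}
\{P=0,\infty\}\cup\{P+U^2=0\}.
\end{equation}
Changing $\eta$ twists the cover by a character of order $2$, so we get all $16$ such covers.

We compare this with \cite[Sections 2 and 3]{PP}. There $T_1$ and $T_2$ are the double covers of the lines with coordinates $x_1/x_2$ and $x_1x_2/x_0^2$, branched on $\{0,\infty,1,a/b\}$ and $\{0,\infty,1,ab\}$. The function field of $A$ is the compositum of those of $T_1\times T_2$ and $\PP^2$. The branch curve lies over the conic $x_0^2=x_1x_2$ and the line $2x_0=x_1+x_2$. Put
\[
\xi=\frac{U-1}{U+1},\quad \zeta=\frac{P-1}{P+1},\quad (x_0:x_1:x_2)=(\xi\zeta:\xi^2:1),\quad \frac ab=\frac{\lambda-1}{\lambda+1},\quad ab=\frac{\nu+1}{\nu-1}.
\]
Then $x_1/x_2=\xi^2$ and $x_1x_2/x_0^2=\zeta^{-2}$, so the curves $T_i$ are the same in both descriptions. So is $\CC(A)=\CC(T_1\times T_2)(\xi\zeta)$. The conic becomes $\zeta^2=1$ and the line becomes $\zeta=(U^2+1)/(U^2-1)$. These are the two parts of \eqref{eq_branch}.
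\end{proof}

We record $\eta$ by its values
\[
n_1=\eta(2e_1),\quad n_2=\eta(e_1'),\quad n_3=\eta(e_1+e_2)\ \in\{\pm1\},\qquad n_4=\eta(e_2')=\pm i .
\]
We say that $\eta$ is of \emph{type} $1$ if $n_1=n_2=1$, of type $2$ if $n_1=1$, $n_2=-1$, and of type $4$ if $n_1=-1$.

\begin{prop}\label{prop_classes}
The surfaces $S_\eta$ of type $j$ are those of $\mM_j$. Their isomorphism classes correspond bijectively to the points of $\mN_j=\{\kappa^2=F_j(\mu,\nu),\ \mu\neq1,\ \nu\neq\pm1\}$, where $\mu=\lambda^2$.
\end{prop}

\begin{proof}
An isomorphism of surfaces induces one of the Albanese varieties $A$, preserving \eqref{eq_branch}. It preserves the $(3,3)$-point $U=P=0$, which we take as origin, and the tangent there. Hence it preserves the subgroup $T_1'$, and also $T_2'$, which is the orthogonal complement of $T_1'$ with respect to the branch curve. So it is a product of isomorphisms of the curves $T_i'$, compatible with $\sigma$ and $s$. These preserve $U$ and $P$ up to sign, and by \eqref{eq_branch} they preserve $P$. Conversely, every such product preserves \eqref{eq_branch}.

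Now $\lambda$ is a coordinate on the modular curve $Y(2)$ of the triples $(E_\lambda,\tau,\sigma)$, and $\mu=\lambda^2$ is a coordinate on the curve $Y_0(2)$ of the pairs $(E_\lambda,\tau)$. Moreover $(C_\nu/h^2,h,s)=(E_\nu,\tau,\sigma)$. Hence the set of isomorphism classes is $(\HH\times\HH\times\{\eta\})/(\Gamma_0(2)\times\Gamma(2))$. A set of generators of this group acts on $\eta$ as follows.
\[
\begin{array}{l|l|l}
\text{generator}&\text{cusp}&\text{effect}\\ \hline
e_1\mapsto e_1+e_1' & \mu=\infty & n_3\mapsto n_2n_3\\
e_1'\mapsto e_1'+2e_1 & \mu=1 & n_2\mapsto n_1n_2\\
-1\text{ on }T_1 & & n_3\mapsto n_1n_3\\
e_2\mapsto e_2+2e_2' & \nu=\infty & n_3\mapsto -n_3\\
e_2'\mapsto e_2'+2e_2 & \nu=1 & n_4\mapsto n_1n_4\\
-1\text{ on }T_2 & & n_3\mapsto n_1n_3,\ n_4\mapsto-n_4
\end{array}
\]
To identify the cusps, note that the nodes of the limit of $E_\lambda$ are fixed by $\tau$ for $\lambda=\infty$ and by $\sigma$ for $\lambda=1$.

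So the orbits are the three types. The numbering agrees with that of \cite[Section 3]{PP}: in both cases type $4$ consists of eight covers, and type $1$ of the four covers fixed by $\Gamma_0(2)$.

Modulo the two elements $-1$, each orbit has two elements. They are distinguished by $n_3$ for $j=1,2$ and by $n_2$ for $j=4$. So each type gives a normal double cover of $Y_0(2)\times Y(2)$, which can be branched only at $\mu\in\{0,1,\infty\}$ and $\nu\in\{\pm1,\infty\}$. The table shows that it is $\mN_j$.
\end{proof}

Let $\Gamma^0$ be the kernel of $\Gamma_\eta\to\Pi_0$. It is an extension of $\Lambda_1$ by $\pi_1(E)$. Its image in $\Aut(E)$ is
\begin{equation}\label{eq_K}
\mathcal K=\langle\tau\rangle,\quad \langle r^2\rangle,\quad\langle\tau,r^2\rangle\qquad\text{for }j=1,\ 2,\ 4\text{ respectively}.
\end{equation}
The image of the whole group $\Gamma_\eta$ is $\langle r,\sigma\rangle$.

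\begin{cor}\label{cor_groups}
The groups $\Gamma_1,\Gamma_2,\Gamma_4$ are pairwise non-isomorphic.
\end{cor}

\begin{proof}
Since $\Pi_0$ is a cocompact Fuchsian group, $\Gamma^0$ is the largest solvable normal subgroup. By \eqref{eq_K} its abelianization is $\ZZ^4$, $\ZZ^2\oplus(\ZZ/2)^2$ and $\ZZ^2\oplus\ZZ/2$ in the three cases.
\end{proof}

We shall also use the local system $\CC_\eta$ defined by $\eta$. By inflation and restriction,
\begin{equation}\label{eq_H1}
H^1(\Pi,\CC_\eta)=H^1(\Lambda,\CC_\eta)=0,\qquad H^1(\Gamma_\eta,\CC_\eta)=\CC .
\end{equation}
The last group is generated by the cocycle of the affine action on the second factor.

\section{The fundamental group characterizes Rito's surfaces}\label{sec_pi}

In this section $S$ is a minimal surface with $\pi_1(S)=\Gamma\cong\Gamma_j$ and $K_S^2\leq7$. We prove that $S$ belongs to $\mM_j$.

We first construct an equivariant holomorphic map from the universal cover of $S$ to $\CC\times\CC\times\HH$. A theorem of Catanese \cite{Ca} says the following: a surjection with finitely generated kernel from the fundamental group of a compact K\"ahler manifold onto that of a curve of genus at least $2$ is induced by a fibration without multiple fibres. Apply it to the Galois cover of $S$ given by a torsion free normal subgroup of finite index of $\Pi_0$. We get the map to $\HH$, and a fibration $f\colon S\to\HH/\Pi_0$ with one double fibre $2\Phi_0$. If $\Phi$ is a general fibre, $\pi_1(\Phi)$ maps onto $\Gamma^0$. So $\Phi$ has genus $g\geq2$, and $S$ is of general type.

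By \eqref{eq_H1} and the Hodge decomposition, there is a holomorphic or antiholomorphic function equivariant for the action on the second factor. In the latter case we conjugate it. This changes neither the group $\langle r,\sigma\rangle$ nor its subgroup $\mathcal K$. Finally, the kernel of $\mathrm{Alb}(S)\to\HH/\Pi_0$ is an elliptic curve with lattice $\Lambda_1$. A complementary elliptic curve gives the first coordinate, with periods in $\Lambda_1\otimes\QQ$.

As $\Gamma$ is torsion free, we obtain a smooth threefold $Y=(\CC\times\CC\times\HH)/\Gamma$ and a morphism $S\to Y$. On a suitable \'etale Galois cover $S'\to S$ it becomes
\[
(b,f')\colon S'\longrightarrow B\times C',
\]
where $B$ is an abelian surface and the fundamental group of a general fibre $\Phi'$ of $f'$ maps onto $\pi_1(B)$. Let $\theta_1,\theta_2$ be the differentials of the first two coordinates, and let $t$ be a local coordinate on $\HH$.

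The divisor $K_f=K_S-\Phi_0$ pulls back to $K_{S'/C'}$, so it is nef by Arakelov's theorem. Since $K_S\Phi_0=g-1$ is even and $0\leq K_f^2=K_S^2-2(g-1)$, we get $g=3$. The number $e(S')-e(\Phi')e(C')$, divided by the degree of $S'\to S$, equals $e_f:=e(S)-2$. By Noether's formula
\begin{equation}\label{eq_num}
K_f^2=K_S^2-4\leq3,\qquad e_f=12\chi(\oo_S)-6-K_f^2\geq3 .
\end{equation}

\begin{lem}\label{lem_move}
Only finitely many of the curves $b(\Phi')$ are translates of a given curve.
\end{lem}

\begin{proof}
Otherwise almost all of them are translates of one curve $W$. It generates $B$, so it has finite stabilizer $\Sigma$, and $W/\Sigma$ has geometric genus at least $2$. Translating back gives a map $S'\to W/\Sigma$ that is not constant on $\Phi'$. This is impossible, because $\pi_1(\Phi')$ has abelian image in $\pi_1(S')$.
\end{proof}

The forms $\theta_i$ induce two sections $\bar\theta_i$ of $\omega_{S'/C'}$, locally given by $\theta_i\wedge dt$. They are eigenvectors of the Galois group. So their common divisor is the pullback of an effective divisor $D$ on $S$, and $M=K_f-D$ is nef. Every curve contracted in $Y$ lies in $D$.

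\begin{lem}\label{lem_vertical}
The divisor $D$ is contained in fibres of $f$.
\end{lem}

\begin{proof}
Let $\theta_3$ be the $1$-form on $\Phi'$ obtained by dividing $\theta_1\wedge\theta_2$ by $dt$. It vanishes on the common zero scheme of $\bar\theta_1,\bar\theta_2$. If it were a combination of $\bar\theta_1,\bar\theta_2$ for general $t$, then after a translation depending on $t$ the map $b$ would have rank $1$, against Lemma \ref{lem_move}. So the three forms are independent. On $\Phi$, the form $\bar\theta_1$ is a section of $K_\Phi$, while $\bar\theta_2,\theta_3$ are sections of $K_\Phi\otimes\eta$. Here $\eta|_\Phi$ has order at most $2$.

Suppose $D\Phi>0$. If $\eta|_\Phi$ is trivial, $|K_\Phi|$ has a base point, which is absurd. Otherwise $\bar\theta_2,\theta_3$ span $H^0(K_\Phi\otimes\eta)$, which then has a base point. This means that $\Phi$ is hyperelliptic and $\eta|_\Phi=\oo(p-q)$ for two Weierstrass points $p,q$; the base locus is $p+q$. As $D\Phi=2D\Phi_0$ is even, $D|_\Phi=p+q$. Hence $\bar\theta_1$ has divisor $2p+2q$.

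The periods of $\bar\theta_1$ are locally constant in $t$. So is $\int_p^q\bar\theta_1$, which is half a period. These numbers are local coordinates on the space of abelian differentials with two double zeros \cite{Ve}. Thus $(\Phi,\bar\theta_1)$ is locally constant, and so is $\bar\theta_2$, whose periods are constant too. This contradicts Lemma \ref{lem_move}.
\end{proof}

\begin{lem}\label{lem_KD}
$K_SD=0$.
\end{lem}

\begin{proof}
Assume $K_SD>0$. We have $3\geq K_f^2=M^2+2K_SD-D^2$, with $D^2\leq0$ and $D^2\equiv K_SD\bmod2$. Hence $K_SD=1$, $D^2=-1$ and $M^2=0$. So the moving part of the pencil $\langle\bar\theta_1,\bar\theta_2\rangle$ has no base points. Moreover $D=C_0+N$, where $C_0$ is irreducible with $K_SC_0=1$ and $N$ consists of $(-2)$-curves. As $D^2=-1$, the divisor $D$ is connected.

\emph{Case 1: $C_0$ is contracted in $Y$.} Then the support of $D$ is the exceptional set of a normal singularity. This is not rational, because $p_a(D)=1$. Centre the coordinates of $Y$ at its image. For some linear coordinate $x$ on $\CC^2$, the form $dx\wedge dt$ has order exactly $1$ along $C_0$. Therefore $x$ and $t$ have order $1$ along $C_0$, and $x/t$ is not constant on $C_0$.

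The fundamental cycle $Z_0$ thus has $K_SZ_0=1$. Since $p_a(Z_0)\geq1$, it has $Z_0^2=-1$. So $\oo(-Z_0)$ has degree $1$ on $C_0$ and degree $0$ on the other components. It is generated by $x,t$ along $C_0$, and then along all of $Z_0$ by connectedness. So the singularity has multiplicity $-Z_0^2=1$, a contradiction.

\emph{Case 2: $C_0$ is not contracted.} Then $C_0$ is not rational, so it is a smooth elliptic curve with $C_0^2=-1$. One linear coordinate $x$ on $\CC^2$ is a local parameter at every point of $C_0$, and another is constant on $C_0$. The latter gives a member of the moving part containing $C_0$, so $MC_0=0$. Hence $NC_0=2$ and $N^2=-4$.

Let $F$ be the fibre through $C_0$ locally defined by $t$; for the double fibre this is $\Phi_0$. As $dx\wedge dt$ has order $1$ along $C_0$, we have $F=2C_0+N'+F'$, where $N'$ is supported on $N$ and $F'$ has no component in $D$. Along a contracted curve, $\theta_i\wedge dt$ vanishes at least to the same order as $t$, so $N\geq N'$. On a component meeting $C_0$ the two coefficients are equal, since near the intersection point that component is defined by $x=\text{const}$. So $N'C_0=2$, and $FC_0=0$ gives $F'C_0=0$.

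If $F'\neq0$, then $F'N>0$. Since $M$ is nef, $N$ has nonpositive degree on each of its components. So $N^2\leq NN'=-2NC_0-NF'<-4$, a contradiction.

If $F'=0$, note that a component of $N'$ of multiplicity one that meets $C_0$ does so once, and meets no other component. As $N'C_0=2$, the curve $F$ consists of $C_0$ and of trees of rational curves, each attached at one point. So $\pi_1(F)=\ZZ^2$, whereas its image in $\Gamma$ contains $\Gamma^0$.
\end{proof}

From now on we replace $S$ and $S'$ by their canonical models.

\begin{prop}\label{prop_embed}
We have $K_S^2=7$ and $\chi(\oo_S)=1$, and $S\to Y$ is an embedding.
\end{prop}

\begin{proof}
By Lemma \ref{lem_KD} the sections $\bar\theta_1,\bar\theta_2$ now have finitely many common zeros. In particular $f'$ has isolated critical points. So $\Omega^1_{S'/C'}$, which has projective dimension at most $1$, is torsion free, and
\[
\oo_{S'}\bar\theta_1+\oo_{S'}\bar\theta_2\ \subset\ \Omega^1_{S'/C'}\ \subset\ \omega_{S'/C'} .
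\]
Up to the factor $\deg(S'\to S)$, the first sheaf has colength $K_f^2$ in the third, and the second has colength $e_f$. For the latter we use the L\^e--Greuel formula \cite[Chapter 5]{Lo}: the local colength is the sum of the Milnor numbers of the surface and of the fibre. So $K_f^2\geq e_f$, and all inequalities in \eqref{eq_num} are equalities. This gives the invariants. It also shows that the $\bar\theta_i$ generate $\Omega^1_{S'/C'}$, that is, $S\to Y$ is unramified. Then $S$ is \'etale over the normalization of its image, and of degree $1$ because $\chi(\oo_S)=1$.

The threefold $V=S'\times_{C'}S'$ is irreducible and normal. Consider the difference map $\delta\colon V\to B$, $\delta(p,p')=b(p)-b(p')$, with Stein factorization $V\to\widetilde B\to B$. The diagonal is a connected component of $\delta^{-1}(0)$. So it suffices to prove that $\widetilde B=B$.

For small general $c$, the part of $\delta^{-1}(c)$ near the diagonal projects isomorphically onto a divisor of $S'$. This divisor is locally cut out by translating by $c$ an equation of $S'$ in $B\times C'$. As $c\to0$ along a line, it tends to a member of the pencil $\langle\bar\theta_1,\bar\theta_2\rangle$. So it is nef and big, hence connected. It follows that $\Phi'\times\Phi'\to\widetilde B$ has degree $n=\deg K_{\Phi'}$.

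Suppose that $\widetilde B\to B$ is ramified over a curve $W$. By Lemma \ref{lem_move} we can choose $\Phi'$ so that $b(\Phi')$ is not a translate of $\pm W$. Take a general $c\in W$ and a ramification point $\tilde c$ over it. Let $\Xi\subset\Phi'\times\Phi'$ be the fibre over $\tilde c$, a scheme of length $n$. The map $b|_{\Phi'}$ is a birational immersion, and by the choice of $\Phi'$ and $c$ no coordinate of a point of $\Xi$ maps to a singular point of $b(\Phi')$. So both projections embed $\Xi$ in $\Phi'$.

There is a nonzero $1$-form $\theta$ on $B$ whose pullback vanishes at $\tilde c$. Then $\mathrm{pr}_1^*\theta-\mathrm{pr}_2^*\theta$ vanishes on $\Xi$ as a section of $\Omega^1_{\Phi'\times\Phi'}$. Hence both projections of $\Xi$ lie in the divisor of $\theta|_{\Phi'}$, and are equal to it for degree reasons. Summing $b(p)-b(p')=c$ over $\Xi$ gives $nc=0$, which is absurd for general $c\in W$.

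So $\widetilde B\to B$ is \'etale, by purity. It is an isomorphism because a translate of $b|_{\Phi'}$, which is surjective on fundamental groups, lifts to $\widetilde B$.
\end{proof}

\begin{prop}\label{prop_recognize}
The surface $S$ belongs to $\mM_j$.
\end{prop}

\begin{proof}
Pull $S$ back to $\CC\times E\times\HH$, and let $d$ be its degree on $E$. Its class on the copies of $E$ defines an equivariant holomorphic map $\CC\times\HH\to\Pic^d(E)$, which is constant by \eqref{eq_H1}. The value $\mL_2$ is invariant under $\langle r,\sigma\rangle$. Invariance under $\sigma$ shows that $d$ is even.

The general fibre of $Y\to\HH/\Pi_0$ is $(E'\times E)/\mathcal K$, where $E'=\CC/\ker(\Lambda_1\to\mathcal K)$. It contains $\Phi$, with $\Phi^2=4$. The pullback of $\Phi$ has class $\mL_1\boxtimes\mL_2$, with $d\deg\mL_1=2|\mathcal K|$. The action of $\mathcal K$ lifts to $\mL_2$. This is clear when $\mathcal K$ is cyclic. Otherwise, lifts of $r$ and $\tau$ commute up to sign, so lifts of $r^2$ and $\tau$ commute. Hence the free action of $\mathcal K$ on $E'$ lifts to $\mL_1$, and $|\mathcal K|$ divides $\deg\mL_1$. We conclude that $d=2$ and $\deg\mL_1=|\mathcal K|$.

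The involution of $E$ given by $|\mL_2|$ commutes with $r$, so it is $r^2\tau$ or $r^2$. A translation whose square is $\tau$ normalizes $\langle r,\sigma\rangle$ and exchanges these two. So we may assume that $|\mL_2|$ is the pencil of the function $v$. Then $S$ is given by expressing $v$ as an equivariant meromorphic function on $\CC\times\HH$, of degree $|\mathcal K|$ on $E'$.

The lattice $\Lambda_1$ acts on $v$ by a sign. This sign is nontrivial, since $\CC/\Lambda_1$ has no function of degree $1$. Its kernel defines a double cover of $\CC/\Lambda_1$, which we write as $E_\lambda\to E_\lambda/\tau$. On $E_\lambda$ the function $v$ has degree $2$ and is odd under $\tau$. The class of its fibres gives an equivariant map $\HH\to\Pic^2(E_\lambda)$, whose differential is $\Pi_0$-invariant. Subtracting a function on $\HH$ from the first coordinate, we make this map constant, while $\Gamma$ still acts on that coordinate by translations. Now $\Gamma$ acts on $E_\lambda$ through $\langle\tau,\sigma\rangle$. Moreover $u$ can be chosen so that $S$ has equation
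\[
uv=w,\qquad w\text{ a meromorphic function on }\HH .
\]

An element of $\Gamma$ inverts $u$, up to a constant, if and only if it so inverts $v$. Hence $\Pi_0$ acts on $w$ through the group $D_4$ of the maps $i^nw^{\pm1}$. The map $\Pi_0\to D_4$ is onto modulo the centre, so it is onto. The commutator of the two generators of $\Pi_0$, which represents its elliptic elements, then maps to the central involution. So the kernel defines a curve $C$ of genus $3$, on which this involution is the only nontrivial element of $D_4$ with fixed points.

The cover $E_\lambda\times C\to(\CC\times\HH)/\Pi$ has degree $16$. The divisor $\{uv=w\}$ of $E_\lambda\times E\times C$ has triple self-intersection $24\deg w$. So $24\deg w=16K_f^2=48$, and $\deg w=2$. No branch point of $w$ is fixed by a noncentral element, so the eight branch points form one free orbit. Thus $C=C_\nu$ for some $\nu\neq\pm1$. The only lifts of $iw$ and $1/w$ without fixed points are $h$ and $s$.

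Hence $\Gamma$ is a subgroup of index $2$ of the group $\widetilde G$ attached to $(\lambda,\nu)$, and it maps onto $\Pi$ with kernel $\pi_1(E)$. So $\rho|_\Gamma$ factors through $\Pi$. It is trivial on the torsion elements of $\Pi$ because $\Gamma$ acts freely, so it comes from a character $\eta'$ of $\Lambda$. Thus $\Gamma=\Gamma_{\eta'}$ and $S=S_{\eta'}$. By Corollary \ref{cor_groups}, $\eta'$ has type $j$.
\end{proof}

This proves part 1 of Theorem \ref{main}.

\section{The moduli space}\label{sec_moduli}

The next statement extends the computation of $h^1(T_S)$ in \cite[Section 5]{PP} to all canonical models, including the nodal ones.

\begin{prop}\label{prop_ext}
For every $S=S_\eta$ we have $\dim\Ext^1(\Omega^1_S,\oo_S)\leq2$.
\end{prop}

\begin{proof}
Put $Y=Y_\eta$. The conormal sequence gives the exact sequence
\[
H^0(T_Y|_S)\to H^0(\oo_S(S))\to\Ext^1(\Omega^1_S,\oo_S)\to H^1(T_Y|_S)\to H^1(\oo_S(S)).
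\]
The bundle $T_Y$ is the sum of three line bundles with nef duals. So $H^1(T_Y|_S)=H^1(T_Y)$ by Kodaira vanishing. The first summand is trivial and has $h^1=2$. The second is $\oo_Y\otimes\CC_\eta$; it has $h^1=0$, because the generator in \eqref{eq_H1} is of type $(1,0)$. By the K\"unneth formula the third contributes $H^1(T_{C_\nu})^{D_4}=\CC$. So $h^1(T_Y)=3$.

The last arrow is not zero. Indeed, composing it with $H^1(\oo_S(S))\to H^2(\oo_Y)$ gives the cup product with $c_1(S)$. This does not vanish on the subspace $H^1(\oo_{T_2})$ of $H^1$ of the first summand.

It remains to prove that the first arrow is onto. Let $p\colon Y\to T_2$ be the projection. On $\CC^2/\Gamma^0$ the bundle $\oo(S)$ is ample with self-intersection $4$. So it has two sections, and its linear system is the pencil $\{uv=\text{const}\}$. Therefore $p_*\oo_Y(S)/\oo_{T_2}$ is the sheaf of $D_4$-invariant sections of $w^*T_{\PP^1}$ on $C_\nu$. But $H^0(w^*T_{\PP^1})=H^0(T_{\PP^1})$ has no invariants. Hence $h^0(\oo_Y(S))=1$, and $H^1(\oo_{T_2})$ injects in $H^1(\oo_Y(S))$. As $h^1(\oo_Y)=2$, we get $h^0(\oo_S(S))\leq1$. Finally, the first arrow is not zero, because $S$ has no vector fields.
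\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
The surfaces of type $j$ form an algebraic family over a finite \'etale cover of $(\CC\setminus\{\pm1\})^2$. By Proposition \ref{prop_classes} it induces a bijective morphism $\mN_j\to\mM_j$. So by Proposition \ref{prop_ext} all Kuranishi spaces are smooth of dimension $2$, and $\mM^{\rm can}_{2,2,7}$ is normal along $\mM_j$. The fundamental group is a deformation invariant, so $\mM_j$ is a connected component by part 1. Zariski's main theorem gives $\mN_j\cong\mM_j$. The equations show that $\mN_j$ is smooth and rational.
\end{proof}

\section{The stable degenerations}\label{sec_stable}

Let $\Delta$ be one half of the branch divisor of $X\to Z$. On the torus of $Z$, the divisor $2\Delta$ is defined by the product of
\[
f_1=u^2+u^{-2}-2\lambda,\qquad f_2=v^2+v^{-2},\qquad f_3=w^4+w^{-4}-2\nu .
\]
Let $\lambda,\nu$ be meromorphic functions of a parameter $t$ on a disc. Put
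\[
k=\max(0,-\tfrac12\ord\lambda),\qquad l=\max(0,-\tfrac14\ord\nu);
\]
after a base change these are integers. We write the monomials on $Z$ as $u^{m_1}w^{m_2}$. The polygon of $K_Z+\Delta$ is
\[
Q=\{|m_1|\leq1,\ |m_2|\leq2,\ |m_1+m_2|\leq2\}.
\]

\begin{prop}\label{prop_toric}
The stable limit $(Z_0,\Delta_0)$ of $(Z,\Delta)$ is the central fibre of the toric degeneration given by the following convex function on $Q$:
\[
\Psi=\begin{cases}l\,|m_1+m_2|&\text{if }k\geq l,\\ k\,|m_1+m_2|+(l-k)\max(0,\,|m_2|-1,\,|m_1+m_2|-1)&\text{if }k\leq l.\end{cases}
\]
The pair $(Z_0,\Delta_0)$ and the limit of $(\lambda^2,\nu)$ in $\overline{\mN}$ determine each other up to finitely many choices.
\end{prop}

\begin{proof}
Consider the monomial valuation with values $(p,q,1)$ on $(u,w,t)$. On $f_1f_2f_3$ it takes the value $-2\psi(p,q)$, where
\[
\psi(p,q)=\max(|p|,k)+|p-q|+2\max(|q|,l).
\]
Choose a smooth projective toric model $\mathcal Z$ over the disc, such that its general fibre dominates $Z$ and the homogeneous extension of $\psi$ is linear on each cone. Let $\mathcal D$ be the closure of $\Delta$, and $\mathcal Z_0$ the reduced central fibre.

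On a torus orbit in $\mathcal Z_0$, each $f_i$ induces a nonzero Laurent polynomial in a single character, namely $u$, $v$ or $w$ times a power of $t$. Its roots are simple, except for double roots with $u^4=1$ if $\lambda(0)=\pm1$, and with $w^4=1$ if $\nu(0)=\pm1$. On an orbit of dimension $1$, at most one of the three polynomials has roots. On an orbit of dimension $2$ we get pairwise transversal curves with coefficients at most $1$. Their total multiplicity at a point is at most $2$, since $u^4=w^4=1$ is incompatible with $v^4=-1$. By inversion of adjunction, $(\mathcal Z,\mathcal D+\mathcal Z_0)$ is log canonical. So the stable limit is the central fibre of its log canonical model.

Subtracting half the divisor of $f_1f_2f_3$ turns $K_{\mathcal Z}+\mathcal D+\mathcal Z_0$ into a torus invariant divisor. Its polyhedron is the region over $Q$ lying above the Legendre transform of $\psi$. Up to a constant, this transform is
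\[
\min\{k|s_1|+l|s_3| \;:\; m_1=s_1+s_2,\ m_2=s_3-s_2,\ |s_1|,|s_2|\leq1,\ |s_3|\leq2\}.
\]
Note that $s_1+s_3=m_1+m_2$. For $k\geq l$ the minimum is reached at $s_1=0$. For $k\leq l$ it is reached when $|s_3|$ takes its least possible value $\max(0,|m_2|-1,|m_1+m_2|-1)$. This gives $\Psi$.

The components of $Z_0$ correspond to the slopes $(p,q)$ of $\Psi$. On each of them, rescale $u$ and $w$ so as to normalize the initial forms of the $f_i$. The double curves are parametrized by the normalized coordinates, so the gluing adds no parameters. What is left is the following.
\[
\begin{array}{l|l|l}
&\text{slopes}&\text{parameters}\\ \hline
k=l=0&(0,0)&\lambda(0),\ \nu(0)\\
k>l=0&(0,0)&\nu(0)\\
k>l>0&\pm(l,l)&\text{none}\\
k=l>0&\pm(l,l)&(\lambda^2/\nu)(0)\\
l>k>0&\pm(k,k),\ \pm(k,l),\ \pm(l,l)&\text{none}\\
l>k=0&(0,0),\ \pm(0,l),\ \pm(l,l)&\lambda(0)
\end{array}
\]
The rows correspond to a stratification of $\overline{\mN}$. Up to the sign of $\lambda$, the parameters are coordinates on the strata. Conversely, consider the points cut on a curve $v^4=-1$ by the other components of $\Delta_0$. Their cross-ratios determine the parameters up to finitely many choices.
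\end{proof}

To pass from $Z$ to $S=S_\eta$ we use the cover $\widehat X\to X$, of degree at most $2$, given by the subgroup $\Gamma_\eta\cap\pi_1(X)$. It is \'etale and Galois over $S$. It is also Galois over $Z$, because the Galois group of $X\to Z$ acts trivially on $H^1(X,\ZZ/2)$.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Take a one-parameter family of surfaces $S$. After a base change, normalize the stable model of $(Z,\Delta)$ in the function field of $\widehat X$. This finite map is crepant, so we get the stable model of $\widehat X$. Its quotient is the stable model of $S$. Let $\widehat X_0$ and $S_0$ be the central fibres.

The maps $\widehat X_0\to Z_0$ and $\widehat X_0\to S_0$ are quotients by finite groups of bounded order. By purity, the first is \'etale over the complement of $\Delta_0$ in the open orbits, and the second over the smooth locus. A stable surface has finitely many automorphisms, and is determined by its normalization and the gluing involution. Hence each of $(Z_0,\Delta_0)$, $\widehat X_0$ and $S_0$ determines the others up to finitely many choices.

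By Proposition \ref{prop_toric}, the closure in $\overline{\mM}_j\times\overline{\mN}$ of the graph of $\mM_j\to\overline{\mN}$ is then finite over both factors. So its normalization is at once that of $\overline{\mM}_j$, and that of $\overline{\mN}$ in $\CC(\mu,\nu,\sqrt{F_j})$.

Finally, suppose that $k>0$, $l>0$, $\lambda(0)=\pm1$ or $\nu(0)=\pm1$. Then $Z_0$ is reducible or $\Delta_0$ has a component with coefficient $1$. Since our maps are crepant, $S_0$ fails to be klt along a curve. So it is not normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 4]
Fix $\lambda\neq\pm1$ and let $\nu\to\infty$. As an admissible double cover, $C_\nu$ tends to a cycle $C_\infty$ of four curves $C^+,L,C^-,L'$. The curves $C^\pm$ are elliptic, and $w$ is constant on them, with values $0$ and $\infty$. The curves $L,L'$ are mapped isomorphically to $\PP^1$ by $w$. They are preserved by $h$ and exchanged by $s$.

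The surface $X_\infty=\{uv=w\}\subset E_\lambda\times E\times C_\infty$ has normal crossings and ample canonical class. So it is the stable limit of $X$. Each vanishing cycle of $C_\nu$ is the fourth power of a lift of $g_2^{\pm1}$, so it lies in $\Gamma_\eta$. Hence the limit of $\widehat X$ is \'etale over $X_\infty$.

The part of $X_\infty$ over $L$ is the blow-up $W$ of $E_\lambda\times E$ at the eight points common to
\[
R_0=\{u=0\}\cup\{v=0\}\quad\text{and}\quad R_\infty=\{u=\infty\}\cup\{v=\infty\}.
\]
It is attached to the other components along the strict transforms of $R_0$ and $R_\infty$, which are disjoint. For $\epsilon\in E_\lambda$ near the origin, define $W_\epsilon$ in the same way, with $R_\infty$ replaced by its translate by $(\epsilon,0)$. The stabilizer $\langle g_1,g_2,\iota\rangle$ of $W$ in $G$ commutes with this translation. So it acts on $W_\epsilon$, and the two boundary curves of $W_\epsilon$ are equivariantly identified with those of $W$.

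Replace $W$ and $g_3W$ by copies of $W_\epsilon$. This gives a locally trivial deformation of $X_\infty$ with an action of $G$. The \'etale cover and its group action deform along with it. Taking the quotient, we get a locally trivial deformation $S_{\lambda,\epsilon}$ of the limit $S_{\lambda,0}\in\overline{\mM}_j$. For small $\epsilon$ these are stable non-normal surfaces.

As in the previous proof, $S_{\lambda,\epsilon}$ determines $W_\epsilon$ and its boundary up to finitely many choices, and therefore also $\lambda$ and $\epsilon$. So these surfaces have two moduli, whereas the non-normal surfaces in $\overline{\mM}_j$ form a curve. Hence $S_{\lambda,0}$ lies on a second irreducible component of $\overline{\mM}$.
\end{proof}

\end{document}
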